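# Minimum Variance and Optimal Sample Sizes in Cost-Effectiveness Longitudinal Cluster Randomized Trials With Unrestricted Cluster-Period Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longitudinal cluster randomized trials with a cost-effectiveness objective are sized through the variance of the estimated incremental net monetary benefit. Wang et al. (2026) derived this variance for complete designs with one common cluster-period size. They obtained closed-form optimal designs for crossover and parallel-arm trials, but not for stepped wedge trials. We minimize the variance over all designs, allowing any allocation to sequences, any cluster-period sizes and unobserved periods. Under a common cluster autocorrelation, and below an explicit limit on mean cluster size, the least variance with $I$ clusters and $N$ individuals is $\chi^2/I+4v_e/N$ for every family of treatment sequences. Here $v_e$ is the individual-level variance, and $\chi$ depends only on the family and the cluster-level variances. This yields closed-form local optimal and MaxiMin sample sizes, including for stepped wedge trials. For arbitrary correlations and costs, we reduce the design problem to a convex program. We prove that the optimal stepped wedge design approaches crossover efficiency at the exact rate $J^{-1/3}$ in the number of periods $J$, and we determine the constant.

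## 1. Introduction

Cluster randomized trials are often asked to establish whether an intervention is worth its cost. The usual target is the incremental net monetary benefit (INMB), which places clinical effects and costs on one scale (Manju et al. 2014). A longitudinal cluster randomized trial (L-CRT) follows clusters over several periods in a crossover, parallel-arm or stepped wedge layout. Its planners must decide how many clusters follow each treatment sequence and how many individuals are sampled in each period.

For cost-effectiveness objectives, the closest work is Wang et al. (2026). Using the multivariate mixed model of Davis-Plourde et al. (2023), their Theorem 2 gives the variance of the generalized least squares (GLS) estimator when every cluster contributes $K$ individuals in every period. They optimize the number of clusters and $K$ under a budget, in closed form for crossover and parallel-arm trials and by enumeration for stepped wedge trials. They also treat one given incomplete pattern numerically. Neither the allocation to sequences nor the distribution of individuals over periods is optimized.

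For a single outcome, more of the design has been allowed to vary. Lawrie et al. (2015), Girling and Hemming (2016) and Zhan et al. (2018) found optimal allocations for complete designs with fixed $K$, and Liu and Li (2024) studied budget constraints. Hooper et al. (2020) and Watson et al. (2023) computed efficient sampling patterns for a fixed number of clusters. Pain and Singh (2026) optimized cohort staircase designs with given observation windows. Hooper and Girling (2026) solved the two-period incomplete problem with a fixed number of individuals per observed cluster-period. They note that variable numbers remain unexplored, and that real problems must trade cluster costs against individual costs.

In this article, we optimize all of these features together under the model and budget of Wang et al. (2026). Theorem 1 gives the least variance over all designs in a two-term form, together with a design attaining it. The key step shows that, unless clusters are large, nothing is gained by weighting an intervention observation negatively or a control observation positively. Theorems 2 and 5 impose no condition on correlations or costs. The former gives the exact optimum as a convex program, and the latter evaluates it for stepped wedge trials with many periods.

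Section 2 presents the model and the variance theorem. Section 3 treats local optimal designs (LODs) and MaxiMin designs (MMDs). Sections 4 and 5 cover the individual layouts, Section 6 gives an illustration, and Section 7 concludes. Proofs are in the appendices.

## 2. Model Formulations

Let $\mathbf Y_{ijk}=(E_{ijk},C_{ijk})'$ contain the effect and cost for individual $k$ of cluster $i$ in period $j\in\{1,\dots,J\}$. Sampling is cross-sectional, and

$$
\mathbf Y_{ijk}=\boldsymbol\mu_j+\boldsymbol\tau Z_{ij}+\mathbf b_i+\mathbf s_{ij}+\boldsymbol\epsilon_{ijk}. \tag{1}
$$

Here $Z_{ij}$ is the treatment indicator. The random terms are independent and centered, with positive definite covariance matrices $\Sigma_b,\Sigma_s,\Sigma_e$, treated as known at the design stage. For a ceiling ratio $\lambda$, the INMB is $\beta_1=\ell'\boldsymbol\tau$, where $\ell=(\lambda,-1)'$. For $x\in\{b,s,e\}$, write

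$$
\|u\|_x=(u'\Sigma_xu)^{1/2},\qquad v_x=\ell'\Sigma_x\ell .
$$

Thus $v_b,v_s,v_e$ are the variance components of the net monetary benefit.

The model has seven intracluster correlation coefficients (ICCs). It has a *common cluster autocorrelation coefficient* (CAC) $r$ if each between-period ICC is $r$ times the corresponding within-period ICC, that is, if $\Sigma_b=r(\Sigma_b+\Sigma_s)$. This is the specification in the LOD tables of Wang et al. (2026), and it leaves $\Sigma_e$ unrestricted.

Fix a family $\mathcal Z=\{z_q\}\subseteq\{0,1\}^J$ of at least two permitted treatment sequences. A *design* is a finite list of groups. Group $g$ has $I_g>0$ clusters, a sequence $z_g\in\mathcal Z$, and $K_{gj}\ge0$ individuals per cluster in period $j$. Groups may share a sequence, so every cluster may have its own sizes. The totals are $I=\sum_gI_g$ and $N=\sum_{g,j}I_gK_{gj}$.

By the Gauss–Markov theorem, applied to the group-period means, the GLS variance is

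$$
\mathbb V(\hat\beta_1)=\min_u\sum_g\frac1{I_g}\Big\{\Big\|\sum_ju_{gj}\Big\|_b^2+\sum_j\|u_{gj}\|_s^2+\sum_j\frac{\|u_{gj}\|_e^2}{K_{gj}}\Big\}, \tag{2}
$$

where the weights $u_{gj}\in\mathbb R^2$ satisfy the unbiasedness conditions

$$
\sum_gu_{gj}=0\quad\text{for all }j,\qquad \sum_{g,j}z_{gj}u_{gj}=\ell . \tag{3}
$$

Unobserved cells have zero weight and contribute nothing. If no such weights exist, the variance is infinite. As in the decimal-valued designs of Wang et al. (2026), we use (2) for noninteger sizes too. All our lower bounds apply in particular to integer designs.

Call a real array $w=(w_{qj})$ *concordant* if

$$
(2z_{qj}-1)w_{qj}\ge0,\qquad \sum_qw_{qj}=0,\qquad \sum_{q,j}z_{qj}w_{qj}=1 .
$$

Such an array averages within-period comparisons of intervention with control, and $\sum_{q,j}|w_{qj}|=2$. Define the design constant

$$
\chi(v_b,v_s)=\min_{w\text{ concordant}}\sum_qa_q(w),\qquad
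a_q(w)=\Big\{v_b\Big(\sum_jw_{qj}\Big)^2+v_s\sum_jw_{qj}^2\Big\}^{1/2}. \tag{4}
$$

The minimizing arrays depend only on $\mathcal Z$ and $v_b/v_s$. The following theorem is proved in Appendix A.

**Theorem 1.** *Let $\chi=\chi(v_b,v_s)$, and let $w$ attain (4).*

*(a) For all covariance matrices, the design*

$$
I_q=\frac{I\,a_q(w)}{\chi},\qquad K_{qj}=\frac{N|w_{qj}|}{2I_q}, \tag{5}
$$

*which omits sequences with $a_q(w)=0$, has $\mathbb V(\hat\beta_1)\le\chi^2/I+4v_e/N$.*

*(b) Choose any $d\in\mathbb R^2$ with $\ell'd=1$, and put*

$$
\tilde v_x=\frac1{d'\Sigma_x^{-1}d},\qquad \tilde\chi=\chi(\tilde v_b,\tilde v_s),\qquad \bar m=\frac{2\tilde v_e}{\tilde\chi\sqrt{\tilde v_b}} .
$$

*Every design with $N/I\le\bar m$ has $\mathbb V(\hat\beta_1)\ge\tilde\chi^2/I+4v_e/N$.*

*(c) Under a common CAC, the choice $d=\Sigma_s\ell/v_s$ gives $\tilde v_b=v_b$ and $\tilde v_s=v_s$. For $N/I\le\bar m$, the minimum over all designs with totals $I$ and $N$ is therefore*

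$$
\boxed{\ \min\mathbb V(\hat\beta_1)=\frac{\chi^2}{I}+\frac{4v_e}{N}\ } \tag{6}
$$

*and (5) attains it. The factor 2 in $\bar m$ cannot be replaced by a larger constant.*

The second term of (6) is the variance of a balanced individually randomized trial without cluster effects. Restrictions on the treatment sequences, including one-way rollout, thus affect only the first term. In contrast, every complete stepped wedge design with equal allocation and a common $K$ has variance above $6v_e/N$, however small the ICCs are (Appendix C).

Parts (a) and (b) also control departures from a common CAC. Let $\kappa^2$ be the ratio of the larger to the smaller eigenvalue of $\Sigma_s^{-1}\Sigma_b$. A choice of $d$ given in Appendix A.2 yields

$$
\tilde\chi^2\ge\frac{4\kappa}{(1+\kappa)^2}\,\chi^2 . \tag{7}
$$

For example, suppose every linear combination of the two outcomes has CAC between 0.5 and 0.8. Then $\kappa\le2$, and (5) has efficiency at least $8/9$ whenever $N/I\le\bar m$.

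## 3. Local and MaxiMin Optimal Designs

### 3.1 Local Optimal Designs

Let a cluster cost $c_1>0$ and an individual cost $c_2>0$. An LOD minimizes the variance subject to $c_1I+c_2N\le B$. For vector weights with one row per sequence, put

$$
A_q(u)=\Big\{\Big\|\sum_ju_{qj}\Big\|_b^2+\sum_j\|u_{qj}\|_s^2\Big\}^{1/2},\qquad
A(u)=\sum_qA_q(u),\qquad H(u)=\sum_{q,j}\|u_{qj}\|_e .
$$

**Theorem 2.** *For all covariance matrices, the least variance with totals $I,N$ is*

$$
\min_u\{A(u)^2/I+H(u)^2/N\},
$$

*where $u$ satisfies (3). This is a convex function of $(I,N)$. The LOD has variance $\Psi^2/B$, where*

$$
\Psi=\min_u\{\sqrt{c_1}\,A(u)+\sqrt{c_2}\,H(u)\}. \tag{8}
$$

*Any minimizer in (8) gives an LOD through*

$$
I_q=\frac{B\,A_q(u)}{\sqrt{c_1}\,\Psi},\qquad K_{qj}=\sqrt{\frac{c_1}{c_2}}\,\frac{\|u_{qj}\|_e}{A_q(u)} .
$$

Problem (8) is a second-order cone program. This reduction combines two known arguments. One is Elfving's (1952) allocation of independent units, in the multiresponse form of Sagnol (2011). The other is Girling's allocation of individuals in proportion to absolute weights, reported by Watson et al. (2023). Our main concern is to solve (8).

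**Corollary 1.** *Assume a common CAC, take $d=\Sigma_s\ell/v_s$, and suppose*

$$
c_1v_bv_e\le c_2\tilde v_e^{\,2}. \tag{9}
$$

*Put $\vartheta=4v_e/\chi^2$. For every family $\mathcal Z$, design (5) is an LOD when*

$$
I=\frac{B}{c_1+\sqrt{\vartheta c_1c_2}},\qquad \frac NI=\sqrt{\frac{c_1\vartheta}{c_2}} .
$$

*Its variance is $(\sqrt{c_1}\,\chi+2\sqrt{c_2v_e})^2/B$.*

Within this range, the optimal proportions of clusters and individuals do not depend on the budget, the unit costs, the ceiling ratio or $\Sigma_e$. If all three covariance matrices are proportional, (9) reads $c_1\rho_1\le c_2(1-\rho_0)$, where $\rho_0$ and $\rho_1$ are the within-period and between-period ICCs.

### 3.2 MaxiMin Optimal Designs

Define the relative efficiency of a design as $(\Psi^2/B)/\mathbb V(\hat\beta_1)$. An MMD maximizes its smallest value over a parameter set $\Theta$.

**Corollary 2.** *Let $\Theta$ be a compact set of configurations that share one common CAC and satisfy (9). Let $a_-$ and $a_+$ be the smallest and largest values of $\sqrt\vartheta$ on $\Theta$. Put $\gamma=\sqrt{c_1/c_2}$ and*

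$$
m^*=\gamma\,\frac{\gamma(a_-+a_+)+2a_-a_+}{2\gamma+a_-+a_+}.
$$

*If $m^*\le\bar m$ throughout $\Theta$, then (5) with $N/I=m^*$ and $I=B/(c_1+c_2m^*)$ is an MMD among all designs.*

Equating the efficiencies at two extremes is familiar from equal-size designs (Liu and Li 2024). Theorem 1 makes it applicable to every sequence family and against unrestricted competitors.

## 4. Optimal Crossover and Parallel-Arm Designs

For these two layouts, no condition on the CAC or on cluster size is needed.

**Theorem 3.** *For all covariance matrices and all $I,N$, formula (6) holds in both of the following cases.*

*(a) $J$ is even and $\mathcal Z$ contains the two alternating sequences. Then $\chi^2=4v_s/J$.*

*(b) $\mathcal Z$ consists of the two constant sequences. Then $\chi^2=4(v_b+v_s/J)$.*

*In each case, equal allocation to the two named sequences with a common cluster-period size is optimal.*

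The proof is in Appendix B. It follows that the balanced decimal LODs of Wang et al. (2026) for these layouts remain optimal when unequal and incomplete designs are admitted. Their crossover LOD is optimal even when all $2^J$ sequences are permitted.

## 5. Optimal Stepped Wedge Designs

Let $\mathcal U_n$ be the family of one-way sequences on $n$ periods:

$$
z_{qj}=\mathbf 1\{j>q\},\qquad q=0,\dots,n,\quad j=1,\dots,n .
$$

A stepped wedge trial with $Q$ sequences and $J\ge Q+1$ periods switches after periods $1,\dots,Q$. Concordant weights vanish in any period in which all sequences have the same treatment. The stepped wedge constant in (4) is therefore the constant $\chi_n$ of $\mathcal U_n$, with $n=Q-1$.

Under the assumptions of Corollary 1, an optimal design thus samples nobody at baseline or after rollout is complete. This is an exact counterpart to the numerical finding of Wang et al. (2026) that $J=Q+1$ is usually best.

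### 5.1 A Fixed Number of Periods

The next result, proved in Appendix C, describes design (5) in the remaining $n$ periods.

**Theorem 4.** *Let $\mathcal Z=\mathcal U_n$ and $r=v_b/(v_b+v_s)$.*

*(a) There are numbers $x_1\le\dots\le x_n$ and $y_q$ such that every sequence used in (5) has*

$$
K_{qj}=\frac{N\chi_n}{2Iv_s}\Big\{\frac{\chi_n}2-(2z_{qj}-1)(x_j-y_q)\Big\}_+ .
$$

*Hence sizes are nonincreasing with distance from the switch on each side, and each cluster is observed in consecutive periods.*

*(b) Put $g=v_b/(v_s+nv_b)$. Then*

$$
\chi_n^2\ge\frac{4v_s}{n\{1-ng+(n^2-1)g^2/3\}},
$$

*with equality if $r\le1/n$. In that case one may take*

$$
\frac{I_0}I=\frac{I_n}I=\frac{1-(n-1)g}2,\qquad \frac{I_q}I=g\quad(0<q<n),\qquad K_{qj}\propto1-g|2j-2q-1| .
$$

*(c) If $n=2$ and $r\ge1/2$, then $\chi_2=\sqrt{v_b+v_s}+\sqrt{v_s/2}$. It is attained by the rows $(\tfrac12,0)$, $(-\tfrac12,\tfrac12)$ and $(0,-\tfrac12)$.*

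Parts (b) and (c) give $\chi$ for three-sequence stepped wedge trials at every CAC. The cluster proportions in (b) are those of the optimal complete one-way design with infinite $K$ (Girling and Hemming 2016, Zhan et al. 2018). Here they are paired with linearly tapered sizes. The pattern in (c) is the dog-leg of Hooper and Bourke (2014).

### 5.2 Many Periods and Arbitrary Correlations

We now drop both the common CAC and condition (9). Put $\delta=\sqrt{c_2v_e}$. For $0\le\xi\le\delta$, define

$$
P(\xi)=\max\Big\{1-\frac{x'\Sigma_b^{-1}x}{c_1}:\ x\in\mathbb R^2,\ \ell'x=\xi,\ x'\Sigma_e^{-1}x\le\frac{c_2\xi}{\delta}\Big\},\qquad
\Pi=\int_0^\delta P(\xi)_+\,d\xi .
$$

This maximum is that of a quadratic on an interval. Its solution is written out in (14).

**Theorem 5.** *Fix any positive definite $\Sigma_b,\Sigma_s,\Sigma_e$ and any $c_1,c_2>0$. For the stepped wedge family with $J=Q+1$, and also for $\mathcal U_J$, the LOD has variance $\Psi_J^2/B$, where*

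$$
\boxed{\ \Psi_J=2\sqrt{c_2v_e}+2\Big(\frac{3c_1v_s\Pi}{J}\Big)^{1/3}+o(J^{-1/3})\quad\text{as }J\to\infty.\ }
$$

The proof is in Appendix D. The three layouts can now be compared through their excess over the common term $2\sqrt{c_2v_e}$.

| Layout | $\Psi_J-2\sqrt{c_2v_e}$ | Order |
|---|---|---|
| Crossover, $J$ even | $2\sqrt{c_1v_s/J}$ | $J^{-1/2}$ |
| Stepped wedge | $\sim2(3c_1v_s\Pi/J)^{1/3}$ | $J^{-1/3}$ |
| Parallel-arm | $2\sqrt{c_1(v_b+v_s/J)}$ | $1$ |

Wang et al. (2026) found equal-size stepped wedge designs to be the least powerful of the three. With sizes optimized, the stepped wedge design overtakes the parallel-arm design for all sufficiently large $J$, whatever the correlations and costs. Its efficiency relative to the crossover tends to one.

If (9) holds with $d=\Sigma_b\ell/v_b$, then $x=\xi d$ is feasible up to the zero of $P$. In that case $\Pi=\tfrac23\sqrt{c_1v_b}$, even without a common CAC. Applying this to proportional matrices and comparing with Corollary 1 gives

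$$
\chi_n\sim\big(16v_s\sqrt{v_b}/n\big)^{1/3}.
$$

In the same case, the construction in the proof has a simple rollout: asymptotically, a fraction $F$ of the clusters has switched by time $J(3F^2-2F^3)$.

## 6. Numerical Illustration

We revisit the first three scenarios in Table 4 of Wang et al. (2026), with $Q=3$ and $J=4$. The inputs are:

- budget $B=300{,}000$ and unit costs $c_1=3{,}000$, $c_2=250$;
- $\lambda=20{,}000$, $\beta_1=4{,}000$, and outcome standard deviations $1$ and $3{,}000$;
- ICCs $(\rho_0,\rho_1)$ for both outcomes, between-outcome ICCs $0.4\rho_0$ and $0.4\rho_1$, and within-individual correlation $0.5$.

In units of $10^6$, these give $v_b=361\rho_1$, $v_s=361(\rho_0-\rho_1)$ and $v_e=349-361\rho_0$. Also $\tilde v_e\approx325.3$ for $\rho_0=0.05$ and $\tilde v_e\approx306.9$ for $\rho_0=0.10$. Condition (9) holds in all three scenarios, so Corollary 1 and Theorem 4(c) give the global optimum.

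The optimal design observes sequence 1 in period 2, sequence 2 in periods 2 and 3, and sequence 3 in period 3. The table lists integer designs of this form that are within budget. Power is $\Phi(|\beta_1|/\sqrt{\mathbb V(\hat\beta_1)}-1.96)$, and the published values are from Tables 2 and 4 of Wang et al. (2026).

| $(\rho_0,\rho_1)$ | Published stepped wedge | Published parallel-arm | Clusters by sequence | Size per observed period | Power | Decimal optimum |
|---|---|---|---|---|---|---|
| (0.05, 0.025) | 0.436 | 0.630 | 12, 12, 12 | 16, 16, 16 | **0.659** | 0.659 |
| (0.05, 0.040) | 0.452 | 0.579 | 13, 8, 13 | 15, 25, 15 | **0.699** | 0.700 |
| (0.10, 0.050) | 0.378 | 0.527 | 15, 15, 15 | 11, 11, 11 | **0.547** | 0.548 |

Power rises by 17 to 25 percentage points with the same budget and treatment sequences. In each scenario it exceeds that of the parallel-arm LOD.

## 7. Discussion

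The two-term variance behind the crossover and parallel-arm sample size formulas extends to every sequence family once individuals are placed optimally, under the conditions of Theorem 1(c). Planning then has two steps. The CAC and the permitted sequences determine the sampling pattern, and the remaining parameters determine $I$ and $N$. Outside those conditions, Theorem 2 gives the exact optimum and Theorem 5 gives its behavior over many periods.

Several limitations remain. First, for $n\ge3$ and $r>1/n$ we have no elementary formula for $\chi_n$, which must be computed from (4). Second, Corollary 2 treats the CAC as known. Third, attainment is for decimal-valued designs. In particular, the sizes constructed for Theorem 5 eventually fall below one, as do those of the decimal crossover LOD. The limit is most relevant when ICCs are small and clusters are expensive: multiplying $c_1$ by $t$ while dividing $\Sigma_b$ and $\Sigma_s$ by $t$ preserves $\Psi$ and multiplies all optimal sizes by $t$.

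Finally, Model (1) assumes a constant treatment effect. Designs that concentrate sampling near the switch would be unsuitable for effects that emerge slowly.

## References

Davis-Plourde K, Taljaard M, Li F (2023) Power analyses for stepped wedge designs with multivariate continuous outcomes. *Stat. Med.* 42:559–578.

Elfving G (1952) Optimum allocation in linear regression theory. *Ann. Math. Statist.* 23:255–262.

Girling AJ, Hemming K (2016) Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat. Med.* 35:2149–2166.

Hooper R, Bourke L (2014) The dog-leg: an alternative to a cross-over design for pragmatic clinical trials in relatively stable populations. *Int. J. Epidemiol.* 43:930–936.

Hooper R, Girling A (2026) Optimal designs for incomplete stepped wedge trials. arXiv:2606.04637.

Hooper R, Kasza J, Forbes A (2020) The hunt for efficient, incomplete designs for stepped wedge trials with continuous recruitment and continuous outcome measures. *BMC Med. Res. Methodol.* 20:279.

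Lawrie J, Carlin JB, Forbes AB (2015) Optimal stepped wedge designs. *Statist. Probab. Lett.* 99:210–214.

Liu J, Li F (2024) Optimal designs using generalized estimating equations in cluster randomized crossover and stepped wedge trials. *Stat. Methods Med. Res.* 33:1299–1330.

Manju MA, Candel MJJM, Berger MPF (2014) Sample size calculation in cost-effectiveness cluster randomized trials: optimal and maximin approaches. *Stat. Med.* 33:2538–2553.

Pain S, Singh SP (2026) Optimal cohort staircase designs. arXiv:2609.13740.

Rockafellar RT (1970) *Convex Analysis.* Princeton University Press.

Sagnol G (2011) Computing optimal designs of multiresponse experiments reduces to second-order cone programming. *J. Statist. Plann. Inference* 141:1684–1708.

Sion M (1958) On general minimax theorems. *Pacific J. Math.* 8:171–176.

Wang H, Liu J, Cameron DB, Tong J, Spiegelman D, Meeker D, Li F (2026) Optimal sample size calculation in cost-effectiveness longitudinal cluster randomized trials. arXiv:2603.19051.

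Watson SI, Girling A, Hemming K (2023) Optimal study designs for cluster randomised trials: an overview of methods and results. *Stat. Methods Med. Res.* 32:2135–2157.

Zhan Z, de Bock GH, van den Heuvel ER (2018) Optimal unidirectional switch designs. *Stat. Med.* 37:3573–3588.

## Appendix A. Minimum Variance and Optimal Designs

Throughout the appendices, $\tilde z_{qj}=2z_{qj}-1$. Conditions (3) imply $\sum_{q,j}\tilde z_{qj}u_{qj}=2\ell$.

### A.1 Proof of Theorem 2

For any design and admissible weights, the Cauchy–Schwarz inequality bounds the sum in (2) below by

$$
\frac1I\Big(\sum_gA_g(u)\Big)^2+\frac1N\Big(\sum_{g,j}\|u_{gj}\|_e\Big)^2 .
$$

Adding the rows of groups that share a sequence preserves (3). By the triangle inequality, it increases neither term. This proves the lower bound.

Conversely, take $u$ with one row per sequence and set $I_q=IA_q(u)/A(u)$ and $I_qK_{qj}=N\|u_{qj}\|_e/H(u)$, omitting zero rows. The sum in (2) then equals $A(u)^2/I+H(u)^2/N$. The minimum over $u$ exists because $A$ and $H$ are norms. The expression is jointly convex in $(u,I,N)$, so its minimum over $u$ is convex in $(I,N)$.

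Finally,

$$
(A^2/I+H^2/N)(c_1I+c_2N)\ge(\sqrt{c_1}A+\sqrt{c_2}H)^2,
$$

with equality when $I:N=A/\sqrt{c_1}:H/\sqrt{c_2}$. This gives (8) and the stated LOD. ∎

### A.2 Proof of Theorem 1

**Lemma 1.** *Let $u$ satisfy (3), and put $w_{qj}=d'u_{qj}$. Let $\nu=\sum_{q,j}(-\tilde z_{qj}w_{qj})_+$ be the total weight of the wrong sign. Then*

$$
A(u)\ge\tilde\chi-2\sqrt{\tilde v_b}\,\nu,\qquad H(u)\ge2\sqrt{v_e}+\frac{2\tilde v_e}{\sqrt{v_e}}\,\nu . \tag{10}
$$

*Proof.* Let $\tilde a_q$ denote $a_q$ with variances $\tilde v_b,\tilde v_s$. Cauchy–Schwarz gives $\|u\|_x^2\ge\tilde v_x(d'u)^2$ for every vector $u$, so $A(u)\ge\sum_q\tilde a_q(w)$. The array $w$ has zero column sums and $\sum z_{qj}w_{qj}=1$.

In one column, let $T^+,T^-$ be the total positive and negative masses in intervention cells. Define $C^+,C^-$ likewise for control cells. Then $T^+-T^-=C^--C^+$. Set the entries of the wrong sign to zero. Then scale down either the remaining intervention entries or the remaining control entries, so that both masses equal $\min(T^+,C^-)$.

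The column still sums to zero, and no entry grows in absolute value. Its intervention total does not decrease, because $\min(T^+,C^-)\ge T^+-T^-$. The total absolute change in the column is

$$
T^-+C^++|T^--C^+|\le2(T^-+C^+).
$$

Doing this in every column produces $tw^\circ$, where $w^\circ$ is concordant and $t\ge1$. Sums of squares have not increased, and the row sums have changed by at most $2\nu$ in total. Therefore

$$
\tilde\chi\le\sum_q\tilde a_q(tw^\circ)\le\sum_q\tilde a_q(w)+2\sqrt{\tilde v_b}\,\nu ,
$$

which proves the first inequality.

For the second, let $f=\Sigma_e\ell/\sqrt{v_e}$ and $h=2\tilde v_e/\sqrt{v_e}$. Then $f'\Sigma_e^{-1}f=1$ and

$$
(f-hd)'\Sigma_e^{-1}(f-hd)=1-\frac{2h}{\sqrt{v_e}}+\frac{h^2}{\tilde v_e}=1 .
$$

Applying Cauchy–Schwarz with each of these two vectors and taking the larger bound gives

$$
\|u_{qj}\|_e\ge\tilde z_{qj}f'u_{qj}+h(-\tilde z_{qj}w_{qj})_+ .
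$$

Summing yields $H(u)\ge2f'\ell+h\nu$, as required. ∎

*Part (a).* Substitute design (5) and $u_{qj}=w_{qj}\ell$ in (2).

*Part (b).* Use $A^2\ge\tilde\chi^2+2\tilde\chi(A-\tilde\chi)$ and (10) to obtain

$$
\frac{A^2}I+\frac{H^2}N\ge\frac{\tilde\chi^2}I+\frac{4v_e}N+4\nu\Big(\frac{2\tilde v_e}N-\frac{\tilde\chi\sqrt{\tilde v_b}}I\Big).
$$

The last term is nonnegative when $N/I\le\bar m$. Now apply Theorem 2.

*Part (c).* Here $d'\Sigma_s^{-1}d=1/v_s$. Since $\Sigma_b$ is proportional to $\Sigma_s$, also $d'\Sigma_b^{-1}d=1/v_b$. Parts (a) and (b) then give (6).

For sharpness, take all three matrices proportional and $\mathcal Z=\{(0,1,1),(0,0,1)\}$. Then $\chi=2\sqrt{v_b+v_s}$ and $\bar m=v_e/\sqrt{v_b(v_b+v_s)}$. For $t\ge0$, the rows $(-t\ell,\ell,0)$ and $(t\ell,-\ell,0)$ give

$$
\frac{A^2}I+\frac{H^2}N=\frac{4\{v_b(1-t)^2+v_s(1+t^2)\}}I+\frac{4v_e(1+t)^2}N .
$$

This equals (6) at $t=0$ and has negative derivative there if $N/I>v_e/v_b$. As $v_s\to0$, $\bar m$ tends to $v_e/v_b$, so no larger factor is valid. ∎

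*Proof of (7).* Let $t_\pm$ be the eigenvalues of $\Sigma_s^{-1}\Sigma_b$. Put $M=\Sigma_s+\Sigma_b/\sqrt{t_-t_+}$ and $d=M\ell/(\ell'M\ell)$. Both $M^{-1}\Sigma_b$ and $M^{-1}\Sigma_s$ have eigenvalue ratio $\kappa$. For $x\in\{b,s\}$, the Kantorovich inequality therefore gives

$$
\frac{\tilde v_x}{v_x}=\frac{(\ell'M\ell)^2}{(\ell'M\Sigma_x^{-1}M\ell)(\ell'\Sigma_x\ell)}\ge\frac{4\kappa}{(1+\kappa)^2}.
$$

The function $\chi^2$ is nondecreasing in each argument and homogeneous of degree one, which gives (7). ∎

### A.3 Proofs of the Corollaries

Under (9), Lemma 1 gives $\sqrt{c_1}A+\sqrt{c_2}H\ge\sqrt{c_1}\chi+2\sqrt{c_2v_e}$. Equality holds for $u=w\ell$ with $w$ attaining (4). Theorem 2 now gives Corollary 1.

For Corollary 2, one array $w$ attains (4) throughout $\Theta$. Design (5) with $N/I=m$, spending the whole budget, has efficiency at least

$$
R(m,a)=\frac{(\gamma+a)^2}{(\gamma^2+m)(1+a^2/m)},\qquad a=\sqrt\vartheta .
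$$

For fixed $m$, $\sqrt R$ is a positive affine function of $a$ divided by a positive convex one. Its minimum over an interval is therefore at an endpoint. Direct substitution gives $R(m^*,a_-)=R(m^*,a_+)=:R^*$ and $\gamma a_-\le m^*\le\gamma a_+$. The proposed design thus has worst-case efficiency at least $R^*$.

Consider any competitor with mean cluster size $m$. We may assume that it spends the whole budget.

If $m\le m^*$, take a configuration with $a=a_+$. Theorem 1 bounds the competitor's efficiency by $R(m,a_+)$. This is at most $R^*$, since $R(\cdot,a_+)$ increases up to $\gamma a_+$.

If $m>m^*$, take a configuration with $a=a_-$. The least variance is convex along the budget line and is minimized at mean size $\gamma a_-\le m^*$. Its value at $m$ is therefore at least its value at $m^*$, which is given by (6). The competitor's efficiency is again at most $R^*$. ∎

## Appendix B. Crossover and Parallel-Arm Trials

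*Proof of Theorem 3.* Since $\sum\tilde z_{qj}u_{qj}=2\ell$, we have $\sum\|u_{qj}\|_x\ge2\sqrt{v_x}$ for each $x$. For every family, it follows that

$$
H(u)\ge2\sqrt{v_e},\qquad A(u)\ge J^{-1/2}\sum_{q,j}\|u_{qj}\|_s\ge2\sqrt{v_s/J}.
$$

For the parallel-arm family, the two row sums are $\pm\ell$, so $A(u)\ge2\sqrt{v_b+v_s/J}$. In either case, the weights $u_{qj}=\tilde z_{qj}\ell/J$ on the two named sequences attain both relevant bounds. They have the form $w\ell$ with $w$ concordant. Theorem 2 completes the proof. ∎

## Appendix C. Stepped Wedge Trials With a Fixed Number of Periods

*The bound for complete designs.* Let $p_j$ be the treated fraction in period $j$, and let $U_j$ be the sum of the intervention weights in that period. Then $\sum_jU_j=\ell$, and $U_j=0$ if $p_j\in\{0,1\}$. By Cauchy–Schwarz, the last term of (2) is at least

$$
\sum_{j:\,0<p_j<1}\frac{\|U_j\|_e^2}{IKp_j(1-p_j)}\ge\frac{v_e}{IK\sum_jp_j(1-p_j)} .
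$$

Equal allocation gives $\sum_jp_j(1-p_j)=(Q^2-1)/(6Q)<J/6$. Since $N=IJK$, the variance exceeds $6v_e/N$.

*Proof of Theorem 4(a).* A finite convex function minimized subject to affine constraints admits Lagrange multipliers (Rockafellar 1970, Theorem 28.2). By homogeneity, the multiplier of $\sum z_{qj}w_{qj}=1$ in (4) is $\chi_n$. Put $\omega=\chi_n/2$. There are then numbers $x_j$ such that

$$
\sum_jw_{qj}(\omega\tilde z_{qj}-x_j)\le a_q(w)\quad\text{for every row with }\tilde z_{qj}w_{qj}\ge0\text{ for all }j. \tag{11}
$$

We claim that (11) remains true when $x$ is replaced by its increasing rearrangement $x^\uparrow$. Fix $q$. The intervention positions hold the largest entries of $x^\uparrow$, and the control positions hold the smallest. Hence there is a permutation $\sigma$ preserving both sets of positions, with $x_{\sigma(j)}\le x_j^\uparrow$ for $j>q$ and $x_{\sigma(j)}\ge x_j^\uparrow$ for $j\le q$. It follows that $-\sum_jw_{qj}x_j^\uparrow\le-\sum_jw_{qj}x_{\sigma(j)}$. Permuting the row by $\sigma$ preserves its sign constraints, its absolute sum and $a_q$, which proves the claim.

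Assume therefore that $x$ is nondecreasing. For an optimal $w$, both sides of (11) sum over $q$ to $\chi_n$, so equality holds in each row. Each nonzero row thus minimizes the difference between the two sides over its orthant. With $y_q=-v_b\sum_jw_{qj}/a_q(w)$, the first-order conditions are

$$
\frac{v_s|w_{qj}|}{a_q(w)}=\{\omega-\tilde z_{qj}(x_j-y_q)\}_+ .
$$

Substitution in (5) proves (a).

*Proof of Theorem 4(b).* Let $\pi_q$ be the stated cluster proportions, and let $G=v_s\mathbf I_n+v_b\mathbf 1\mathbf 1'$, so that $a_q(w)^2=w_q'Gw_q$. Put

$$
\eta_{qj}=z_{qj}-\tfrac12-g\big(j-\tfrac{n+1}2\big).
$$

Then $\sum_q\pi_q\eta_{qj}=0$ and $\sum_j\eta_{qj}=n/2-q$. Since $v_sG^{-1}=\mathbf I_n-g\mathbf 1\mathbf 1'$, the vector $h_q=v_sG^{-1}\eta_q$ has entries

$$
h_{qj}=\tfrac12\tilde z_{qj}(1-g|2j-2q-1|).
$$

Using $\sum_j\eta_{qj}^2=n/4+g^2n(n^2-1)/12-gq(n-q)$, we obtain, for every $q$,

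$$
\eta_q'h_q=\frac n4\Big\{1-ng+\frac{(n^2-1)g^2}3\Big\}=:\phi . \tag{12}
$$

Any concordant $w$ therefore satisfies

$$
1=\sum_qw_q'\eta_q\le\sqrt{\phi/v_s}\,\sum_qa_q(w),
$$

which is the stated lower bound. The array $w_{qj}=\pi_qh_{qj}/\phi$ satisfies both linear constraints and has $a_q(w)=\pi_q\sqrt{v_s/\phi}$. It is concordant when $g(2n-1)\le1$, which is equivalent to $r\le1/n$.

*Proof of Theorem 4(c).* The map $w_{qj}\mapsto-w_{2-q,3-j}$ preserves concordance and the objective. By convexity, we may restrict attention to its fixed points. These have rows

$$
(\tfrac12,\,t),\qquad(t-\tfrac12,\,\tfrac12-t),\qquad(-t,\,-\tfrac12),\qquad 0\le t\le\tfrac12 .
$$

The objective is

$$
2\{(v_b+v_s)(\tfrac14+t^2)+v_bt\}^{1/2}+\sqrt{2v_s}\,(\tfrac12-t).
$$

It is convex, and its derivative at zero is $2v_b/\sqrt{v_b+v_s}-\sqrt{2v_s}$. This is nonnegative exactly when $v_b\ge v_s$. ∎

## Appendix D. Stepped Wedge Trials With Many Periods

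### D.1 Preliminaries

The stepped wedge family with $J=Q+1$ is contained in $\mathcal U_J$. Weights for $\mathcal U_{J-2}$ extend to it by adding two zero columns. It therefore suffices to prove Theorem 5 for $\mathcal U_n$ as $n\to\infty$.

We use the following quadrature bound. If $x_j$ is the $(j-\frac12)/n$ quantile of a probability density $p$, then

$$
\Big|\sum_j\varphi(x_j)-n\int\varphi\,p\Big|\le\mathrm{TV}(\varphi) \tag{13}
$$

for every $\varphi$ of bounded total variation $\mathrm{TV}(\varphi)$. This follows by integration by parts, because the two distribution functions differ by at most $1/(2n)$.

Absorb $c_1$ into $\Sigma_b,\Sigma_s$ and $c_2$ into $\Sigma_e$. The statement is invariant under invertible linear changes of the outcome vector and is homogeneous in $\ell$. We may thus assume

$$
c_1=c_2=\delta=1,\qquad\Sigma_e=\mathbf I_2,\qquad\ell=(1,0)',\qquad\Sigma_b\ell/v_b=(1,h)',\quad h\ge0 .
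$$

Write $|\cdot|$ for the Euclidean norm and $\|x\|_{b*}^2=x'\Sigma_b^{-1}x$, and define $\|\cdot\|_{s*}$ likewise. Let $\mathcal D=\{x:|x|^2\le\ell'x\}$, the disc whose diameter joins $0$ to $\ell$. Then $P(\xi)=1-\|X(\xi)\|_{b*}^2$, where

$$
X(\xi)=(\xi,\zeta(\xi))',\qquad\zeta(\xi)=\min\{h\xi,\sqrt{\xi(1-\xi)}\}. \tag{14}
$$

The function $P$ is continuous. It is concave, being the maximum of a concave function over parallel slices of a convex set, and $P\le P(0)=1$. Let $\xi_0=\max\{\xi\in[0,1]:P(\xi)\ge0\}$, so that $\Pi=\int_0^{\xi_0}P$. Extend $X$ as an odd function and $P$ as an even function. For $a<\xi_0$, both are Lipschitz on $[-a,a]$, and $P$ is positive there.

**Lemma 2.** *If $-1\le\xi'\le\xi\le1$, then $|X(\xi)-X(\xi')|^2\le2(\xi-\xi')$.*

*Proof.* If $\xi'\le0\le\xi$, the difference is $X(\xi)+X(-\xi')$. It lies in $2\mathcal D=\{x:|x|^2\le2\ell'x\}$, which is the claim.

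Otherwise we may assume $0\le\xi'\le\xi$. Put $t=\xi-\xi'$. Since $\zeta$ is concave and vanishes at 0 and 1,

$$
-\zeta(1-t)\le\zeta(\xi)-\zeta(\xi')\le\zeta(t).
$$

The squared length of the difference is therefore at most $t^2+t(1-t)=t$. ∎

### D.2 Lower Bound

Suppose vectors $F,X_j,Y_q,S_{qj},T_{qj}$ satisfy, for all $q,j$,

$$
\tilde z_{qj}F-X_j+Y_q=S_{qj}+T_{qj},\qquad
\|Y_q\|_{b*}^2+\sum_j\|S_{qj}\|_{s*}^2\le M^2,\qquad|T_{qj}|\le M. \tag{15}
$$

For weights obeying (3), Cauchy–Schwarz gives

$$
2\ell'F=\sum_{q,j}u_{qj}'(S_{qj}-Y_q+T_{qj})\le M\{A(u)+H(u)\}.
$$

Thus $\Psi_n\ge2\ell'F/M$. We now construct such vectors.

Fix $\varepsilon\in(0,1)$ and $a\in(0,\xi_0)$. Implied constants below may depend on these choices, but not on $n$. For $|x|\le(1-\varepsilon)a$, put

$$
\hat X(x)=(1-\varepsilon)X\Big(\frac x{1-\varepsilon}\Big),\qquad p(x)=P\Big(\frac x{1-\varepsilon}\Big).
$$

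Then $\ell'\hat X(x)=x$ and $\|\hat X(x)\|_{b*}^2\le1-p(x)$. Let $\mu$ be the integral of $p$ over this interval, and define $\omega$ by

$$
\omega^3=(1-\varepsilon)\frac{3v_s\mu}{2n}.
$$

Let $x_j$ and $y_q$ be the $(j-\frac12)/n$ and $q/n$ quantiles of $p/\mu$, with $y_0,y_n$ the endpoints of the interval. Set

$$
d=\Sigma_s\ell/v_s,\qquad F=\ell+\omega d,\qquad X_j=\hat X(x_j),\qquad Y_q=\hat X(y_q).
$$

For a cell $(q,j)$, write $t=|x_j-y_q|=\tilde z_{qj}(x_j-y_q)$ and $\Delta=\tilde z_{qj}(X_j-Y_q)$. Then $\ell'\Delta=t$ and $|\Delta|=O(t)$. Lemma 2 gives $|\Delta|^2\le2(1-\varepsilon)t$. The identity in (15) holds with

$$
S_{qj}=\tilde z_{qj}(\omega-t)_+\,d,\qquad T_{qj}=\tilde z_{qj}\{\ell-\Delta+\min(t,\omega)\,d\}.
$$

By (13) and the Lipschitz property of $p$, uniformly in $q$,

$$
\sum_j\|S_{qj}\|_{s*}^2=\frac1{v_s}\sum_j(\omega-|x_j-y_q|)_+^2\le(1-\varepsilon)p(y_q)+O(\omega).
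$$

Since $p$ is bounded away from zero, this is at most $p(y_q)$ for large $n$. Hence $\|Y_q\|_{b*}^2+\sum_j\|S_{qj}\|_{s*}^2\le1$.

It remains to bound $T_{qj}$. If $t\ge\omega|d|/\varepsilon$, then

$$
|T_{qj}|\le\sqrt{1-2\varepsilon t}+\omega|d|\le1 .
$$

Otherwise $t=O(\omega)$. The first coordinate of $\tilde z_{qj}T_{qj}$ is then $1-(t-\omega)_+\in[0,1]$, and the second is $O(\omega)$. Thus (15) holds with $M=1+O(\omega^2)$, and

$$
\Psi_n\ge2+2\omega-O(\omega^2).
$$

Let $n\to\infty$, and then let $\varepsilon\downarrow0$ and $a\uparrow\xi_0$. Since $\mu\to2\Pi$,

$$
\liminf_{n\to\infty}n^{1/3}(\Psi_n-2)\ge2(3v_s\Pi)^{1/3}.
$$

### D.3 Upper Bound

*Step 1: construction of weights.* Let $D$ be an even Lipschitz function that is positive on $(-\xi_0,\xi_0)$ and zero elsewhere. Let $W:\mathbb R\to\mathbb R^2$ be Lipschitz with compact support in $(0,\xi_0)$. Put

$$
\mu=\int D,\qquad\omega^3=\frac{3\mu}{2n},\qquad k(t)=\operatorname{sign}(t)(\omega-|t|)_+ .
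$$

Let $x_j$ be the $(j-\frac12)/n$ quantile of $D/\mu$, and let $\alpha_j=4\omega W(x_j)/\{3D(x_j)\}=O(\omega)$. For real $y$, define

$$
u(y,j)=\ell\,k(x_j-y)-\alpha_j\,k(x_j-y)_++\alpha_j\,k(x_j+y)_+ .
$$

Assign $y$ to sequence $q(y)=\#\{j:x_j\le y\}$, which is treated in period $j$ exactly when $y<x_j$. Set $u_{qj}=\int_{q(y)=q}u(y,j)\,dy$.

Each column sums to zero, because $k$ is odd and the last two terms have opposite integrals. For large $n$, those two terms are both supported on $y<x_j$, so they also cancel in the intervention total. That total is $\ell\,n\omega^2/2$. After normalization,

$$
\Psi_n\le\frac{A(u)+H(u)}{n\omega^2/2}. \tag{16}
$$

*Step 2: the limiting cost.* Use $|\ell-\alpha_j|=1-\ell'\alpha_j+O(\omega^2)$, together with $n\omega^4\to0$ and (13). This gives

$$
H(u)\le\frac{\omega^2}2\sum_j\big(1+|\ell-\alpha_j|+|\alpha_j|\big)=n\omega^2+\int_0^{\xi_0}(|W|-\ell'W)\,dy+o(1).
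$$

Next, $\int k^2=2\omega^3/3$, $\int tk(t)\,dt=\omega^3/3$ and $\int k_+=\omega^2/2$. By (13), the following limits hold boundedly for almost every $y$:

$$
\sum_jk(x_j-y)^2\to D(y),\qquad\sum_jk(x_j-y)\to\tfrac12\dot D(y),\qquad\sum_j\alpha_jk(x_j-y)_+\to W(y).
$$

Here a dot denotes a derivative. Consequently

$$
\sum_j\|u(y,j)\|_s^2\to v_sD(y),\qquad\sum_ju(y,j)\to\tfrac12\dot D(y)\ell-W(y)+W(-y).
$$

By the triangle inequality,

$$
A(u)\le\int\Big\{\Big\|\sum_ju(y,j)\Big\|_b^2+\sum_j\|u(y,j)\|_s^2\Big\}^{1/2}dy .
$$

The integrand has uniformly bounded support. Bounded convergence and symmetry therefore give $A(u)+H(u)\le n\omega^2+\Lambda+o(1)$, where

$$
\Lambda=\int_0^{\xi_0}\Big[2\big\{v_sD+\|W-\tfrac12\dot D\ell\|_b^2\big\}^{1/2}+|W|-\ell'W\Big]dy . \tag{17}
$$

Substituting in (16) yields

$$
\limsup_{n\to\infty}n^{1/3}(\Psi_n-2)\le\frac{4\Lambda}{3\mu}\Big(\frac{3\mu}2\Big)^{1/3}. \tag{18}
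$$

*Step 3: choice of $W$.* For any vectors $U$ and $W$,

$$
\{v_sD+\|U\|_b^2\}^{1/2}=\max_{\|x\|_{b*}\le1}\Big[\sqrt{v_sD(1-\|x\|_{b*}^2)}+x'U\Big],\qquad
|W|-\ell'W=\max_{\bar x\in\mathcal D}(-2\bar x'W).
$$

The integrand in (17) is thus a maximum, over a compact convex set, of a continuous function that is concave in $(x,\bar x)$ and affine in $W$. Under these conditions the minimax theorem (Sion 1958) allows the infimum over $W\in\mathbb R^2$ to be exchanged with the maximum. The infimum forces $x=\bar x$. The pointwise infimum of the integrand is therefore

$$
L(D,\dot D)=\max_{0\le\xi\le\xi_0}\Big\{2\sqrt{v_sDP(\xi)}-\xi\dot D\Big\}.
$$

The function $L$ is continuous, and $(D,\dot D)$ ranges over a bounded set. A finite covering of its closure gives a measurable $W$, taking finitely many values, whose integrand is uniformly as close to $L$ as desired. The integrand is Lipschitz in $W$, and Lipschitz functions with compact support in $(0,\xi_0)$ are dense in $L^1(0,\xi_0)$. Hence (18) remains valid with $\Lambda=\int_0^{\xi_0}L(D,\dot D)\,dy$.

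*Step 4: choice of $D$.* Fix $a\in(0,\xi_0)$. Take $D=v_sP$ on $[0,a]$, and let $D$ decrease linearly to zero on $[a,\xi_0]$. For almost every $y<a$ and all $\xi\in[0,\xi_0]$, concavity gives

$$
2\sqrt{P(y)P(\xi)}\le P(y)+P(\xi)\le2P(y)+\dot P(y)(\xi-y).
$$

Thus $L\le v_s(2P-y\dot P)$ on $[0,a]$. On $[a,\xi_0]$, we have $L\le2v_s+\xi_0|\dot D|$. Integration by parts now gives

$$
\Lambda\le3v_s\int_0^aP+v_s(\xi_0-a)\{2+P(a)\}.
$$

As $a\uparrow\xi_0$, this bound tends to $3v_s\Pi$, and $\mu\to2v_s\Pi$. The resulting bound in (18) tends to $2(3v_s\Pi)^{1/3}$. This matches Section D.2 and proves Theorem 5. ∎

*The rollout described in Section 5.2.* In that case $\xi_0=\sqrt{v_b}$, and the choices $D(y)=v_s(1-y^2/v_b)_+$ and $W=0$ attain the constant directly. The limiting integrand for $A$ is then constant on $(-\xi_0,\xi_0)$. Clusters may therefore be spread uniformly in $y$, while the periods follow the density $D/\mu$. At $y=(2F-1)\xi_0$, the distribution function of that density equals $3F^2-2F^3$.
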